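\documentstyle[aps]{revtex}
\newcommand{\tfrac}[2]{{\textstyle\frac{#1}{#2}}}
\begin{document}
\title{Sharp Nonperturbative Bounds on Effective Action for
Quantum Particle with Space-Dependent Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We enclose the full, nonlocal euclidean effective action of a particle
with coordinate-dependent mass between two local actions. The bounds hold
at any coupling strength, temperature, and speed of the orbit. At zero
temperature they differ only in the mass. For every convex potential, hard
walls and repulsive singularities included, we prove that the exact
effective mass satisfies $m\le m^{\rm eff}\le\frac65m$, and that both
constants are optimal. For the same potentials, the effective equation of
motion gives the lowest excitation frequency to within $4\%$.
\end{abstract}

\section{Introduction}

Borelli and Kleinert \cite{bk}, extending work of Cametti et al.\
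\cite{cjpt}, obtained an effective action
\begin{equation}
{\cal A}^{\rm eff}[X]=\int dt\left[\tfrac12m^{\rm eff}(X)\dot X^2
-V^{\rm eff}(X)\right]
\label{aeff}
\end{equation}
for a particle of mass $m(x)$ in a one-dimensional potential $V(x)$. They
improved its one-loop coefficients by a harmonic variational ansatz, with
strong couplings, singular potentials and finite temperatures in mind.
Kleinert and Chervyakov \cite{kc} then found the coordinate-independent
one-loop coefficients
\begin{equation}
m^{\rm eff}\approx m+\frac{\hbar\,\Omega'^2}{8\Omega^3},\qquad
V^{\rm eff}\approx V+\frac{\hbar\Omega}{2},\qquad
\Omega^2=\frac1m\left(V''-\frac{m'}{2m}V'\right).
\label{oneloop}
\end{equation}
For constant mass, renormalization-group calculations go beyond
perturbation theory and have been tested numerically on particular
potentials \cite{rg}. The coefficients also have known exact
representations: $V^{\rm eff}$ is a Legendre transform of the ground-state
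energy \cite{ct}, and $m^{\rm eff}$ is the cranking mass of nuclear physics
\cite{inglis,kg}. These results leave open how large the mass correction
can become, and how much is lost in dropping all higher time derivatives.

The present note answers both questions. We call a potential {\em convex}
if it is convex in the geodesic coordinate. For smooth potentials this
means $\Omega^2\ge0$, the condition for (\ref{oneloop}) to be real. There
are three results, all of which are new to our knowledge.

First, for every convex potential the exact effective mass obeys
\begin{equation}
m(X)\le m^{\rm eff}(X)\le\tfrac65\,m(X).
\label{main1}
\end{equation}
The upper value is reached only by a linear potential with one hard wall,
the quantum bouncer. By contrast, the one-loop mass (\ref{oneloop})
diverges at the origin already for $V=x^4$.

Second, for every convex potential the frequency $\omega_{\rm eff}$ of
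small oscillations following from (\ref{aeff}) is related to the exact
frequency $\omega_1=(E_1-E_0)/\hbar$ by
\begin{equation}
\omega_1\le\omega_{\rm eff}<1.04\,\omega_1 .
\label{main2}
\end{equation}

Third, with no convexity assumption, the full euclidean effective action
at temperature $T$ satisfies
\begin{equation}
\int d\tau\left[\tfrac12m(X)\dot X^2+V^{\rm eff}_T(X)\right]
\le\Gamma_T[X]\le
\int d\tau\left[\tfrac12m^{\rm eff}(X)\dot X^2+V^{\rm eff}(X)\right]
\label{main3}
\end{equation}
on periodic orbits of any speed. Here $V_T^{\rm eff}$ is the thermal
effective potential, which tends to $V^{\rm eff}$ as $T\to0$. Together,
(\ref{main1}) and (\ref{main3}) control all loop orders and all orders in
derivatives at once.

Our method uses no expansion. We label positions by the cumulative
probability of the ground state, and compare each convex potential with the
bouncer. The tools for this are total positivity \cite{karlin}, an
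isoperimetric argument on the line of the type used in \cite{bh}, and a
single-crossing argument as in \cite{chiti}. The upper bound in
(\ref{main3}) adapts the variational treatment of principal eigenvalues
\cite{dv}, in the hydrodynamic form known for Schr\"odinger bridges
\cite{cgp}, and combines it with the path-exchange argument of Karlin and
McGregor \cite{km}.

\section{Exact coefficients of effective action}

We start from the Lagrangian ${\cal L}=\tfrac12m(x)\dot x^2-V(x)$ with
smooth $m>0$, and set $\hbar=k_{\rm B}=1$. In the geodesic coordinate
\begin{equation}
y=\int^x dx'\sqrt{m(x')},\qquad U(y)\equiv V(x),
\end{equation}
the Laplace--Beltrami Hamiltonian is $H=-\tfrac12\partial_y^2+U(y)$. Other
operator orderings add a potential term, which is then to be counted as
part of $V$.

The coordinate $y$ covers an open interval, with Dirichlet conditions at
finite ends. We assume that $U$ is locally Lipschitz, and that $U-jy$ is
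bounded below for all $j$ in some open interval of constant sources. At the
ends of the $y$-interval, $U$ may tend to $+\infty$ arbitrarily fast. Then
$H-jy$ has eigenfunctions $\psi_n$ with discrete energies $E_n(j)$ and a
finite free energy $F_T(j)$. Its ground state $\psi_0>0$ depends
analytically on $j$.

The covariant effective action, whose one-loop form is (\ref{oneloop}), is
obtained by coupling the source to $y$. For a smooth orbit
$Y(\tau)=y(X(\tau))$ of period $\beta=1/T$ it is
\begin{equation}
\Gamma_T=\sup_J\left\{\int_0^\beta d\tau\,JY-W_T[J]\right\},\qquad
e^{W_T[J]}=\oint{\cal D}y\,
\exp\left\{-\int_0^\beta d\tau\left[\tfrac12\dot y^2+U(y)-Jy\right]\right\},
\label{gamma}
\end{equation}
where $J$ runs over smooth periodic sources. The effective potentials are
\begin{equation}
V_T^{\rm eff}(X)=U_T(Y)=\sup_j\,[F_T(j)+jY],\qquad
V^{\rm eff}(X)=U_0(Y)=\sup_j\,[E_0(j)+jY].
\label{veff}
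\end{equation}
Orbits are taken in the range of the increasing function
$Y(j)=\langle\psi_0|y|\psi_0\rangle$. This range is the whole interval if,
for instance, $U$ grows faster than linearly. The self-consistency
condition $Y(j)=Y$ fixes $j$, and then
$U_0(Y)=\langle\psi_0|H|\psi_0\rangle$.

At this $j$, let $\omega_n=E_n-E_0$. Define the oscillator strengths
$f_n=2\omega_ny_{n0}^2$ and the sums $S_l=\sum_{n\ge1}f_n\omega_n^{-l}$.
The second variation of the zero-temperature effective action about a
constant orbit is the inverse of the correlation function
\begin{equation}
G(\omega)=\sum_{n\ge1}\frac{f_n}{\omega^2+\omega_n^2},\qquad
\frac1{G(\omega)}=\frac1{S_2}+\frac{S_4}{S_2^2}\,\omega^2+O(\omega^4).
\label{G}
\end{equation}
The exact coefficients in (\ref{aeff}) therefore satisfy
\begin{equation}
U_0''(Y)=\frac1{S_2},\qquad m^{\rm eff}(X)=m(X)Z(Y),\qquad
Z=\frac{S_4}{S_2^2}.
\label{Z}
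\end{equation}

We now eliminate the excited states. Let $\rho=\psi_0^2$, and use
\begin{equation}
s=\int^y dy'\rho(y')\in(0,1)
\end{equation}
as a coordinate, with scalar product $(a,b)=\int_0^1ds\,ab$. A prime on a
function of position means $\partial_y$, and a subscript $s$ means
$\partial_s=\rho^{-1}\partial_y$. The ground-state representation
\[
\langle A\psi_0|H-jy-E_0|A\psi_0\rangle=\tfrac12(A',A')
\]
shows that the functions $\phi_n=(\psi_n/\psi_0)'/\sqrt{2\omega_n}$,
$n\ge1$, are orthonormal, and that $(A',\phi_n)=\sqrt{2\omega_n}A_{n0}$.
They are complete, because $A'$ may be any smooth function of compact
support. In particular, $f_n=(1,\phi_n)^2$ and $\sum f_n=1$.

The variance of $A$ can be written as a sum over states or by Hoeffding's
covariance formula:
\begin{equation}
\sum_{n\ge1}\frac{(A',\phi_n)^2}{2\omega_n}
=\int_0^1\!ds\int_0^1\!dq\;C(s,q)\,
\frac{A'(s)}{\rho(s)}\frac{A'(q)}{\rho(q)},\qquad
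C(s,q)=\min(s,q)-sq .
\end{equation}
Hence the operator $K$ defined by $K\phi_n=\phi_n/\omega_n$ has the
positive kernel
\begin{equation}
K(s,q)=\frac{2\,C(s,q)}{\rho(s)\rho(q)} .
\label{K}
\end{equation}
Its leading eigenfunction $\phi_1$ may be chosen positive. With
$v\equiv K^21>0$ we obtain
\begin{equation}
Z=\frac{(v,v)}{(1,v)^2},\qquad
\frac1{f_1}=\frac{(\phi_1,\phi_1)}{(1,\phi_1)^2}.
\label{ratios}
\end{equation}
The Schwarz inequality gives the familiar bound $Z\ge1$, which is attained
by the harmonic oscillator.

The function $v$ has a simple meaning. First-order perturbation theory
gives $\partial_jA_{00}=2\sum_nA_{n0}y_{n0}/\omega_n=(A',v)$. Comparison
with $A_{00}=\int ds\,A(y(s))$ shows that
\begin{equation}
v=\frac{\partial y(s)}{\partial j},\qquad
Z=\int_0^1ds\left[\frac{\partial y(s)}{\partial Y}\right]^2 .
\label{flow}
\end{equation}
This is the fluid form of the cranking mass \cite{kg}.

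For the bouncer we may choose units such that $U-jy=y/2$ on $y>0$. Its
quantities will carry a star. Its states are
$\psi_n\propto{\rm Ai}(y-a_{n+1})$, where $-a_n$ are the zeros of the Airy
function, with $a_1=2.3381\ldots$ and $a_2=4.0879\ldots$. We write
$d_n=a_{n+1}-a_1=2\omega_{n*}$, so that $d_1=1.7498\ldots$. A change of $j$
only rescales $y$, and (\ref{flow}) gives $v_*\propto y$. The standard
integrals \cite{vs} $y_{00}=2a_1/3$, $(y^2)_{00}=8a_1^2/15$ and
$|y_{10}|=2/d_1^2$ then yield
\begin{equation}
Z_*=\frac65,\qquad f_{1*}=\frac4{d_1^3}=0.7465\ldots\,.
\label{bouncer}
\end{equation}

\section{Bounds on effective mass and frequency}

In this section $U$ is convex. We shall show that both ratios in
(\ref{ratios}) are largest for the bouncer.

We begin by comparing the densities. With $P=\psi_0'^2-\psi_0\psi_0''$, the
Schr\"odinger equation implies
\begin{equation}
\rho_{ss}=-\frac{2P}{\rho^2},\qquad P_s=-2\,(U'-j).
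\label{rhoeq}
\end{equation}
Thus $P$ is concave in $s$, and for the bouncer $P_*=1-s$. The density
vanishes at $s=0,1$, and $\int ds\,\rho_s^2=4\int dy\,\psi_0'^2$ is finite.
Therefore
\begin{equation}
\rho^2(s)\le s\int_0^sdq\,\rho_q^2=o(s)\quad(s\to0),
\label{ends}
\end{equation}
and likewise at $s=1$. This estimate does not use convexity.

We also have $P\ge0$, which is the log-concavity of $\psi_0$ \cite{bl}.
Indeed, a concave $P$ that is negative somewhere stays below a negative
constant near one end, say $s=0$. There $\rho$ would be convex, so that
$\rho=O(s)$ and $\rho_{ss}\ge c/s^2$ with $c>0$. This forces
$\rho_s\to-\infty$ as $s\to0$, contradicting $\rho>0$. It follows that
$\rho$ is concave in $s$, and that $P/(1-s)$ is nondecreasing.

Now set $r=\rho/\rho_*$ and
$B=\rho_*^2r_s=\rho_*\rho_s-\rho\rho_{*s}$. From (\ref{rhoeq}),
\begin{equation}
B_s=\frac{2(1-s)}{\rho_*r^2}\left[r^3-\frac{P}{1-s}\right].
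\label{B}
\end{equation}
Concavity of both densities gives $|B|\le2\rho\rho_*/\min(s,1-s)$, so $B$
tends to zero at $s=0,1$ by (\ref{ends}). Suppose that $B<0$ on some
maximal interval. There the bracket in (\ref{B}) decreases, so $B$ cannot
first fall and then rise. But $B$ vanishes at both ends of that interval,
which is a contradiction. Hence {\em $\rho/\rho_*$ is nondecreasing in
$s$}.

The operator $K$ passes this ordering on to $v$ and $\phi_1$. For positive
functions $a,b$ and $s<s'$, the composition formula \cite{karlin} reads
\begin{eqnarray}
&&(Ca)(s)(Cb)(s')-(Ca)(s')(Cb)(s)\nonumber\\
&&\quad=\int_{q<q'}\!dq\,dq'\,
[C(s,q)C(s',q')-C(s,q')C(s',q)]\,[a(q)b(q')-a(q')b(q)] .
\end{eqnarray}
The first bracket is nonnegative, because $C(s',q)/C(s,q)$ is
nondecreasing in $q$. Thus $Ca/Cb$ is nonincreasing whenever $a/b$ is.
Since $1/r$ is nonincreasing, the same then holds for
\begin{equation}
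\frac{Ka}{K_*b}=\frac1r\;\frac{C(a/\rho)}{C(b/\rho_*)} .
\label{step}
\end{equation}
By induction, $K^n1/K_*^n1$ is nonincreasing for every $n$. The case $n=2$
is $v/v_*$. The limit $n\to\infty$ gives $\phi_1/\phi_{1*}$, since
$\omega_1^nK^n1\to\sqrt{f_1}\,\phi_1$ in norm, and hence almost everywhere
along a subsequence.

Let $g$ stand for either $v$ or $\phi_1$. The mirrored potential $U(-y)$ is
convex too, so both $g(s)/g_*(s)$ and $g(1-s)/g_*(s)$ are nonincreasing.
We check below that $g_*$ has a positive derivative. The function
$h=\ln g$ is therefore locally Lipschitz, with
\begin{equation}
-\frac1{I(1-s)}\le h_s\le\frac1{I(s)},\qquad
I\equiv\frac{g_*}{g_{*s}} .
\label{slope}
\end{equation}

We next need the following property of the bouncer:
\begin{equation}
I(s)/s\ \mbox{ is strictly decreasing},\qquad
I(s)/(1-s)\ \mbox{ is strictly increasing}.
\label{I}
\end{equation}
Let $w=-\psi_0'/\psi_0$ for the bouncer, so that $w=-1/y+a_1y/3+O(y^2)$.
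The Hadamard product of ${\rm Ai}$, an entire function of order $3/2$ with
only real zeros, gives
\begin{equation}
w'=\frac1{y^2}+\sum_{n\ge1}\frac1{(y+d_n)^2},\qquad
N\equiv\frac{(yw)'}{y}=\sum_{n\ge1}\frac{p_n+p_n^2}{d_n^2},\qquad
p_n=\frac{d_n}{y+d_n}.
\label{w}
\end{equation}
Both $w$ and $yw$ thus increase strictly. With $k=g_*'/g_*$ we have
$I=\rho_*/k$, and
\begin{equation}
\frac sI=yk\int_0^1dz\,\frac{\rho_*(zy)}{\rho_*(y)},\qquad
\frac{1-s}I=k\int_0^\infty dz\,\frac{\rho_*(y+z)}{\rho_*(y)} ,
\end{equation}
where $\rho_*$ is read as a function of $y$. The first integral increases
strictly because $yw$ increases, and the second decreases strictly because
$w$ increases. So (\ref{I}) follows once we know that
\begin{equation}
k>0,\qquad k\ \mbox{ is nonincreasing},\qquad
yk\ \mbox{ is nondecreasing}.
\label{k}
\end{equation}
For $g_*=v_*$ this is evident, since $k=1/y$. The case $g_*=\phi_{1*}$ is
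needed only for the frequency and is treated at the end of this section.

We can now bound the ratios (\ref{ratios}). For $\inf h<\lambda<\sup h$,
the set $\{h<\lambda\}$ is a union of intervals $(\alpha_i,\gamma_i)$ with
lengths $\ell_i$ and total length $\mu(\lambda)$. For almost every
$\lambda$, the derivative $h_s$ exists and is nonzero wherever
$h=\lambda$. The coarea formula and (\ref{slope}) then give
\begin{equation}
\frac{d\mu}{d\lambda}\ge\sum_{h(s)=\lambda}\frac1{|h_s|}
\ge\sum_i\left[I(\gamma_i)+I(1-\alpha_i)\right]
\ge\sum_iI(\ell_i)\ge I(\mu).
\label{iso}
\end{equation}
Here we put $I(1)=0$, so that end points at $s=0,1$ do not contribute. For
the third inequality, note that $\gamma_i\ge\ell_i$ and
$1-\alpha_i\ge\ell_i$. By (\ref{I}), the two terms in the bracket are at
least $(1-\gamma_i)I(\ell_i)/(1-\ell_i)$ and
$\alpha_iI(\ell_i)/(1-\ell_i)$, and these add up to $I(\ell_i)$. The last
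inequality uses $I(\ell_i)\ge\ell_iI(\mu)/\mu$.

Since $\mu$ is monotone, (\ref{iso}) shows that
$\ln g_*(\mu(\lambda))-\lambda$ is nondecreasing. Equivalently,
$\tilde g/g_*$ is nonincreasing, where $\tilde g$ is the increasing
rearrangement of $g$. Normalize $g$ by $(1,g)=(1,g_*)$. Then
$\tilde g-g_*$ is nonnegative to the left of some point $s_0$ and
nonpositive to its right, while $\tilde g+g_*$ is strictly increasing. With
$c=\tilde g(s_0)+g_*(s_0)$, we find
\begin{equation}
(g,g)-(g_*,g_*)=\int_0^1ds\,(\tilde g-g_*)(\tilde g+g_*-c)\le0 .
\label{final}
\end{equation}
For $g=v$, this says $Z\le Z_*=6/5$ and proves (\ref{main1}).

Equality requires $\tilde g=g_*$, and hence equality throughout
(\ref{iso}). Because (\ref{I}) is strict, $\{h<\lambda\}$ must then be a
single interval touching $0$ or $1$. Thus $v$ is monotone, and
$v\propto v_*$ up to a reflection. Both factors in (\ref{step}) are
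nonincreasing, so $r$ must be constant. This identifies the potential as a
bouncer.

It remains to verify (\ref{k}) for $g_*=\phi_{1*}$. The ratio
$A=\psi_1/\psi_0$ solves $-A''+2wA'=d_1A$. Hence $k=A''/A'$ obeys
\begin{equation}
k'=-k^2+2wk+2w'-d_1 .
\label{ric}
\end{equation}
For small $y$ this gives $k=1/y+\frac15(\frac43a_1-d_1)y+O(y^2)$, with a
positive coefficient of $y$. For large $y$, the asymptotic series of
${\rm Ai}$, which may be differentiated, gives $k\sim d_1/(2\sqrt y)$. So
$k$ and $-\kappa\equiv-yk$ both decrease near $y=0$ and near $y=\infty$.
Differentiating (\ref{ric}) and writing $D=y\partial_y$, we obtain
\begin{eqnarray}
k''&=&2(w-k)\,k'+2w'\,(k+w''/w'),\nonumber\\
D^2\kappa&=&(1-2\kappa+2yw)\,D\kappa+2y^2N\,(\kappa+1-M),\qquad
M\equiv\frac{d_1-DN}{N}.
\label{two}
\end{eqnarray}

The function $w''/w'$ is nondecreasing, since $w'$ in (\ref{w}) is a sum of
log-convex functions. The function $M$ is nondecreasing as well. To see
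this, use $Dp=-p(1-p)$ for each $p=p_n$ to find
\[
D(p+p^2)=-p(1-p)(1+2p),\qquad D^2(p+p^2)=p(1-p)(1+2p-6p^2).
\]
Thus $DN<0$ and $D^2N\le|DN|$. Moreover $N\le N(0)=2a_1/3<d_1$, so that
\[
N^2DM=d_1|DN|+(DN)^2-ND^2N\ge(d_1-N)|DN|>0 .
\]

Both equations (\ref{two}) therefore have the form
$\chi''=b_1\chi'+b_2(\chi+b_3)$, with $b_2>0$ and $b_3$ nondecreasing. In
the first, $\chi=k$ and the variable is $y$. In the second, $\chi=-\kappa$
and the variable is $\ln y$. A maximal interval with $\chi'>0$ would have
$\chi'=0$ at both ends, with $\chi''\ge0$ at the left end and $\chi''\le0$
at the right. This is impossible, since $\chi+b_3$ increases strictly
across the interval. Hence $k$ and $-yk$ are nonincreasing, and $k>0$ by
its behavior at infinity. This proves (\ref{k}).

Equation (\ref{final}) now gives $f_1\ge f_{1*}$. Small oscillations of
(\ref{aeff}) about an equilibrium, with or without a constant source, have
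the squared frequency $\omega_{\rm eff}^2=U_0''/Z=S_2/S_4$. With
$z_n=\omega_1^2/\omega_n^2\le1$, this means
\[
\frac{\omega_{\rm eff}^2}{\omega_1^2}
=\frac{\sum f_nz_n}{\sum f_nz_n^2}\ge1 .
\]
For $c=\frac12(1+f_1^{-1/2})$, the inequality $z-cz^2\le1/(4c)$ gives
\[
\sum f_n(z_n-cz_n^2)\le f_1(1-c)+\frac{1-f_1}{4c}=0 .
\]
Consequently
\begin{equation}
\frac{\omega_{\rm eff}^2}{\omega_1^2}\le\frac12+\frac{d_1^{3/2}}4<1.079,
\end{equation}
which proves (\ref{main2}). We do not claim that this last constant is
optimal.

\section{Fast orbits and thermal fluctuations}

We turn to the full functional (\ref{gamma}) and drop the assumption of
convexity.

For the lower bound, take a smooth periodic $j(\tau)$ with values among the
allowed sources, and choose $J=j-\ddot Y$. The shift $y=Y+\eta$ gives
\begin{equation}
e^{W_T[J]}=e^{\int d\tau\,(JY-\dot Y^2/2)}\oint{\cal D}\eta\,
\exp\left\{-\int_0^\beta d\tau
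\left[\tfrac12\dot\eta^2+U(Y+\eta)-j\eta\right]\right\}.
\label{shift}
\end{equation}
In the remaining integral, replace $Y$ and $j$ by their values $Y_i,j_i$
on $n$ equal time slices. It becomes
${\rm Tr}\prod_ie^{-\beta H_i/n}$, where $H_i$ is a translate of
$H-j_iy+j_iY_i$. H\"older's inequality for traces yields
\begin{equation}
{\rm Tr}\prod_{i=1}^ne^{-\beta H_i/n}\le
\prod_{i=1}^n\left({\rm Tr}\,e^{-\beta H_i}\right)^{1/n}
=\exp\left\{-\frac\beta n\sum_i[F_T(j_i)+j_iY_i]\right\}.
\end{equation}
As $n\to\infty$, the weight of every path contributing to (\ref{shift})
converges to its original value. By Fatou's lemma, the bound carries over
to (\ref{shift}), so that
\begin{equation}
\Gamma_T\ge\int_0^\beta d\tau\left[\tfrac12\dot Y^2+F_T(j)+jY\right].
\end{equation}
Since $F_T$ is concave, local near-maximizers in (\ref{veff}) can be joined
into a smooth $j(\tau)$ by a partition of unity. The supremum over
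$j(\tau)$ therefore gives the lower bound in (\ref{main3}).

For the upper bound, let $J$ be arbitrary, and let ${\cal T}$ be the
euclidean evolution operator over one period. Two paths on a line which
exchange their positions must meet. Swapping them after their first meeting
preserves the weight and produces two closed paths \cite{km}. Hence
${\cal T}(y,y'){\cal T}(y',y)\le{\cal T}(y,y){\cal T}(y',y')$, and
\begin{equation}
{\rm Tr}\,{\cal T}^2\le({\rm Tr}\,{\cal T})^2 .
\label{double}
\end{equation}

Let $\rho(y,\tau)$ be the ground-state density with mean $Y(\tau)$. It is
transported by the velocity field $u=\dot Y\,\partial y(s)/\partial Y$,
which keeps $s$ fixed. Choose a smooth cutoff $\zeta(s)\ge0$ with compact
support in $(0,1)$ and $\int ds\,\zeta^2=1$. Then $\sigma=\zeta^2\rho$ is a
normalized periodic density, and $\dot\sigma+(\sigma u)'=0$.

Now confine the paths to a compact interval which contains the support of
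$\sigma$ in its interior at all times. This can only lower $W_T$. The
confined operator ${\cal T}$ is of trace class and has a positive kernel.
By Jentzsch's theorem, it has a simple dominant eigenvalue $\Lambda$ with a
positive eigenfunction. Iterating (\ref{double}) gives
${\rm Tr}\,{\cal T}\ge({\rm Tr}\,{\cal T}^n)^{1/n}\to\Lambda$ for
$n=2,4,8,\ldots$. Thus $W_T[J]\ge\ln\Lambda$.

Write the time-evolved eigenfunction as $e^{\Phi(y,\tau)}$. Then
\begin{equation}
\dot\Phi=\tfrac12\Phi''+\tfrac12\Phi'^2-U+Jy,\qquad
\Phi(y,\beta)=\Phi(y,0)+\ln\Lambda .
\end{equation}
Using the continuity equation and integrating by parts, we find the
identity
\begin{eqnarray}
\frac d{d\tau}\int dy\,\sigma\left(\Phi-\tfrac12\ln\sigma\right)
&=&\frac12\int dy\,\sigma\left(\Phi'+u-\frac{\sigma'}{2\sigma}\right)^2
\nonumber\\
&&-\int dy\left\{\tfrac12\sigma u^2+\tfrac12[(\sqrt\sigma)']^2
+\sigma\,(U-Jy)\right\}.
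\end{eqnarray}
We drop the first term on the right and integrate over a period:
\begin{equation}
W_T[J]\ge-\int_0^\beta d\tau\int dy
\left\{\tfrac12\sigma u^2+\tfrac12[(\sqrt\sigma)']^2+\sigma\,(U-Jy)\right\}.
\label{trial}
\end{equation}

To remove the cutoff, let $\zeta$ be constant except within $\epsilon$ of
$s=0,1$, where its slope is $O(1/\epsilon)$. In
$(\sqrt\sigma)'=\zeta\psi_0'+\zeta_s\rho\psi_0$, the second term has the
squared norm $\int ds\,\zeta_s^2\rho^2$. By (\ref{ends}), this is bounded
uniformly in $\tau$ and tends to zero with $\epsilon$. Dominated
convergence and (\ref{flow}) then give
\begin{equation}
W_T[J]\ge\int_0^\beta d\tau\left[JY-\tfrac12Z(Y)\dot Y^2-U_0(Y)\right]
\end{equation}
for every $J$. This is the upper bound in (\ref{main3}).

The same argument gives a precise meaning to the harmonic variational
ansatz of \cite{bk}. For a polynomially bounded potential on the whole
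line, insert into (\ref{trial}) Gaussians of mean $Y$ and width $a(Y)$, as
in the time-dependent variational principle of \cite{jk}. With $U_{a^2}$
the Gaussian average of $U$, the result is
\begin{equation}
\Gamma_T\le\int_0^\beta d\tau\left\{\frac12
\left[1+\left(\frac{da}{dY}\right)^2\right]\dot Y^2
+\frac1{8a^2}+U_{a^2}(Y)\right\}.
\end{equation}
For $a^2=1/(2\Omega)$, the mass has the form (\ref{oneloop}). Minimizing
the potential gives the self-consistency condition
$\Omega^2=\partial_Y^2U_{a^2}$, taken at fixed $a$. The covariant
self-consistent action is thus an upper bound on the exact one.

Finally, we take the limit of zero temperature. An orbit of period $\beta$
is also admissible at the temperatures $T/n$ with $n=2,4,8,\ldots$. By
(\ref{double}), its action per period $\Gamma_{T/n}/n$ is nondecreasing in
$n$. We call the limit $\Gamma_0$. From (\ref{veff}),
\begin{equation}
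0\le V^{\rm eff}-V_T^{\rm eff}\le
T\ln\Big(1+\sum_{n\ge1}e^{-\omega_n/T}\Big).
\end{equation}
The two potentials in (\ref{main3}) therefore differ by an exponentially
small amount at low temperature, and they coincide at $T=0$. For convex
potentials, (\ref{main1}) and (\ref{main3}) combine to
\begin{equation}
\int d\tau\,\tfrac12m(X)\dot X^2\;\le\;
\Gamma_0[X]-\int d\tau\,V^{\rm eff}(X)\;\le\;
\frac65\int d\tau\,\tfrac12m(X)\dot X^2 .
\label{result}
\end{equation}

At $T=0$, neither mass function in (\ref{main3}) can be improved. Consider
the orbit $Y=Y_0+\epsilon\cos\omega\tau$ with $\omega=2\pi/\beta$. The
source $J=j+\epsilon\cos(\omega\tau)/G(\omega)$, treated in second-order
perturbation theory, gives
\[
\Gamma_0/\beta\ge U_0(Y_0)+\frac{\epsilon^2}{4G(\omega)}+O(\epsilon^3).
\]
Letting first $\epsilon\to0$ and then $\omega\to0$, we see from (\ref{G})
that the upper bound fails for any continuous mass function which falls
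below $m^{\rm eff}$ somewhere. On the other hand, a rigidly translated
$\sigma$ in (\ref{trial}) gives
$\Gamma_0\le\int d\tau\,(\frac12\dot Y^2+{\rm const})$, with a constant
independent of $\omega$. Letting $\omega\to\infty$ shows that the lower
bound fails for any continuous mass function which exceeds $m$ somewhere.
Since the bouncer has $m^{\rm eff}=\frac65m$, both constants in
(\ref{result}) are optimal.

The bounds on the full functional refer to imaginary time, while
(\ref{main1}) and (\ref{main2}) apply directly to the real-time action
(\ref{aeff}). For a convex potential at zero temperature, all quantum
effects not contained in the effective potential add between zero and one
fifth of the classical kinetic action to $\Gamma_0$, however strong the
coupling and however fast the orbit.

\end{document}
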